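# Optimal Number of Retained Bases for the Stationary State of the Asymmetric Exclusion Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the smallest bond dimension with which a matrix product state reproduces the full stationary distribution of the open asymmetric exclusion process on $N$ sites within $\ell^1$ error $\varepsilon$. For $1/N\le\varepsilon\le1/4$ it is $[\log(\varepsilon^{-1}\log N)]^2$ in the maximal current phase and $\log(1/\varepsilon)$ in the high and low density phases. Upper and lower bounds are proved for all boundary rates outside the exactly finite-dimensional cases, in discrete and in continuous time.

**Keywords:** asymmetric exclusion process, DMRG, matrix product state, bond dimension, quadratic algebra

## 1. Introduction

The stationary state of the asymmetric simple exclusion process (ASEP) with open boundaries is a product of matrices [1], and the same is true for its discrete-time version [2]. Except on special parameter manifolds [2,3], these matrices are infinite-dimensional.

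The density matrix renormalization group (DMRG) [4] works with matrix product states (MPS) whose bond dimension is set by the number $m$ of retained bases. Hieida [5] applied it to the discrete-time ASEP and found that $m=2$ already gives very accurate density profiles for $N=102$. Johnson, Clark and Jaksch [6] observed similar compressibility on chains of hundreds of sites. These numerical findings leave open how $m$ must grow with the size and the accuracy.

On the analytic side, Temme and Verstraete [7] gave an exact MPS of dimension $N+1$ for the totally asymmetric process, together with a general truncation bound. Low-rank approximability of nearest-neighbour systems is studied in [8]. Nestoridi and Schmid [9], and Schmid and Yang [10], approximated the stationary measure in total variation away from the boundaries or the shock. In the high and low density phases and on the coexistence line, [10] obtains exponentially accurate product approximations, which are close in spirit to our upper bound there. In the maximal current phase it uses a random-walk excursion, whose hidden height takes of order $\sqrt N$ values. To our knowledge, neither a polylogarithmic upper bound in this phase nor a matching lower bound in any phase has been obtained.

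Two points make the problem difficult. First, the relevant norm is $\ell^1$, while optimal truncation is an $\ell^2$ notion. Second, the usual estimates add up the errors of all $N$ bonds, whereas a sharp result must count only the $\log N$ distinct length scales.

In this paper we deal with both points and find the optimal order of $m$ in all three phases. At fixed accuracy it is bounded in the high and low density phases, and it is of order $(\log\log N)^2$ in the maximal current phase.

## 2. Model

We take the model of [2,5] on sites $1,\dots,N$, with $N$ even and occupations $\tau_n\in\{0,1\}$. One time step has two parts.

**[A-1]** On each pair $(2,3),\dots,(N-2,N-1)$, the move $10\to01$ has probability $p$ and $01\to10$ has probability $q$. Site $1$ is filled with probability $\alpha$ or emptied with probability $\gamma$. Site $N$ is filled with probability $\delta$ or emptied with probability $\beta$.

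**[A-2]** The pairs $(1,2),\dots,(N-1,N)$ are updated by the same hopping rule.

We assume $0\le q<p<1$, $0<\alpha,\beta<1$ and $0\le\gamma,\delta<1$. The stationary distribution $P$ is then unique. Put $r=q/p$ and $\kappa=\sqrt{(1-q)/(1-p)}$, and let $a\ge0\ge a'$ be the roots of
$$\alpha z^2-(\kappa-\kappa^{-1}-\alpha\kappa+\gamma\kappa^{-1})z-\gamma=0. \tag{1}$$
Define $b\ge0\ge b'$ in the same way from $(\beta,\delta)$. The polynomial is positive at $z=-1$, so $a',b'>-1$.

The maximal current phase is $a,b\le1$. The high density phase is $b>\max(a,1)$, the low density phase is $a>\max(b,1)$, and $a=b>1$ is the coexistence line. We exclude the finite-dimensional cases [2,3] by assuming
$$ab\,r^k\ne1\qquad(k=0,1,2,\dots), \tag{2}$$
with the convention $0^0=1$. Reflection combined with particle–hole exchange swaps $(a,a')$ and $(b,b')$, so we take $a\le b$.

Everything below also holds in continuous time, with rates $p>q\ge0$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$. In that case we replace $\kappa-\kappa^{-1}$ in (1) by $p-q$ and set $\kappa=1$ elsewhere.

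An MPS of bond dimension $m$ is a function $\tilde P(\tau)=M_1(\tau_1)\cdots M_N(\tau_N)$, where the $M_n$ are real matrices of size at most $m\times m$, the first a row and the last a column. The DMRG states of [5] have this form, with bond dimension at most a constant times the number of retained bases. We study
$$m_N(\varepsilon)=\min\Big\{m\ge1:\ \sum_\tau|P(\tau)-\tilde P(\tau)|\le\varepsilon\ \text{ for some such }\tilde P\Big\}.$$
Constants $c,c_i>0$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the model parameters.

## 3. Method

### 3.1 The auxiliary space

We use the known oscillator representation [11]. On heights $x=0,1,\dots$ let
$$A^\dagger|x\rangle=\sqrt{1-r^{x+1}}\,|x+1\rangle,\qquad R|x\rangle=r^x|x\rangle,$$
and let $A$ be the transpose of $A^\dagger$. Then $AA^\dagger-rA^\dagger A=1-r$ and $[A,A^\dagger]=(1-r)R$.

Write $(z)_x=\prod_{j<x}(1-zr^j)$, with several arguments denoting a product. Let $|z_1,z_2\rangle$ have components $S_x/\sqrt{(r)_x}$, where
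$$S_x=\sum_{k=0}^x\frac{(r)_x}{(r)_k(r)_{x-k}}z_1^kz_2^{x-k}.$$
The recurrence $S_{x+1}=(z_1+z_2)S_x-z_1z_2(1-r^x)S_{x-1}$ and the $q$-Mehler formula [12] give
$$(A+z_1z_2A^\dagger)|z_1,z_2\rangle=(z_1+z_2)|z_1,z_2\rangle, \tag{3}$$
$$\langle z_1,z_2|z_3,z_4\rangle=\frac{(z_1z_2z_3z_4)_\infty}{(z_1z_3,z_1z_4,z_2z_3,z_2z_4)_\infty}. \tag{4}$$
The series in (4) converges when the four products in the denominator have modulus below $1$.

Set $t_n=1/(1+\kappa)$ for odd $n$ and $t_n=\kappa/(1+\kappa)$ for even $n$. Put $\sigma=t_n(1-t_n)\le1/4$ and
$$X_n(0)=(1-t_n)^2+\sigma A^\dagger,\qquad X_n(1)=t_n^2+\sigma A,$$
$$C=X_n(0)+X_n(1)=1-\sigma H,\qquad H=2-A-A^\dagger .$$
Let $W=|a,a'\rangle$, $V=|b,b'\rangle$ and $g=1-2t_1$. Then $X_2(0)=X_1(0)-g$ and $X_2(1)=X_1(1)+g$. Substituting (1) and (3) gives
$$\begin{aligned}pX_1(1)X_1(0)-qX_1(0)X_1(1)&=g[(1-q)X_1(1)+(1-p)X_1(0)],\\ \langle W|[\alpha X_1(0)-\gamma X_1(1)]&=g\langle W|,\\ [\beta X_1(1)-\delta X_1(0)]|V\rangle&=g(1-\beta-\delta)|V\rangle.\end{aligned}\tag{5}$$
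These are the stationarity conditions, eq. (3.13) of [2]. In continuous time one gets those of [1], which are (5) with $g=\sigma(p-q)$ and with the factors $1-q$, $1-p$, $1-\beta-\delta$ replaced by $1$. Hence, whenever $Z\ne0$,
$$P(\tau)=Z^{-1}\langle W|X_1(\tau_1)\cdots X_N(\tau_N)|V\rangle,\qquad Z=\langle W|C^N|V\rangle. \tag{6}$$

Let $\varphi_\theta=|e^{i\theta},e^{-i\theta}\rangle$. Its components are the orthonormal $q$-Hermite polynomials for the weight [12]
$$w(\theta)=(r)_\infty|(e^{2i\theta})_\infty|^2/2\pi\asymp\sin^2\theta\qquad(0\le\theta\le\pi).$$
Thus $u\mapsto\hat u(\theta)=\langle u|\varphi_\theta\rangle$ is unitary and turns $H$ into multiplication by $E=2-2\cos\theta$. The vector $h=\varphi_0$ satisfies $Ch=h$, $h(0)=1$ and $h(x)\asymp x+1$. Moreover $\varphi_\theta(x)/h(x)$ is an average of $\cos j\theta$ over $|j|\le x$. Laplace's method therefore gives, for $k\ge1$,
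$$C^k(x,y)=h(x)h(y)\big[c_0k^{-3/2}+O((1+x^2+y^2)k^{-5/2})\big],\qquad \|C^kf\|\lesssim k^{-3/4}\langle h,|f|\rangle, \tag{7}$$
where $\|\cdot\|$ is the $\ell^2$ norm.

In §§3.2 and 3.3 we assume $a<1$ and $b\le1$. Then $W$ decays exponentially, and by (4) $\hat W$ is smooth, even and positive. The same holds for $V$ if $b<1$. If $b=1$, then $V$ is bounded, and letting $b\uparrow1$ shows that the spectral formulas persist, with $\hat Vw$ bounded and $\asymp1$ near $\theta=0$. Consequently
$$Z\asymp N^{-3/2}\quad(b<1),\qquad Z\asymp N^{-1/2}\quad(b=1). \tag{8}$$

### 3.2 Truncation in the maximal current phase

Let $\pi$ be the product measure with densities $t_n$. We can write $X_n(\tau_n)=\pi(\tau_n)U_n$, where
$$U(0)=1-t+tA^\dagger,\qquad U(1)=t+(1-t)A .$$
In this subsection $\mathbb E$ refers to $\pi$, so the $U_n$ are independent with mean $C$. Transposition only exchanges $t$ with $1-t$ and relabels $\tau$, so the analysis applies from either end of the chain.

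Put $\mathcal U_k=U_k\cdots U_1$, $\|u\|_H^2=\langle u,Hu\rangle$ and $\|Y\|_*^2=\mathbb E\operatorname{Tr}Y^{T}Y$. Replacing $A$ and $A^\dagger$ by shifts on $\mathbb Z$ gives the *free* operators. They are doubly stochastic and dominate the true ones entrywise. The matrix $C$ describes the free lazy walk with killing near $0$.

**[B-1] Smoothing.**

**Lemma 1.** *We have $U^TU\le1-\sigma H$ and $\mathbb E(U-1)^T(U-1)\le\sigma H$. There is $s\in(0,1/4)$ such that*
$$\mathbb E\|H^sUu\|^2\le\|H^su\|^2-\tfrac\sigma2\|H^{s+1/2}u\|^2. \tag{9}$$

*Proof.* The first inequality follows by expanding $\|Uu\|^2$ and using $\|A\|\le1$. The second follows from the first and $\mathbb EU=C$.

Let $G=U(0)-U(1)$, so that $U=C+(t-\tau)G$. Then $C^2+\sigma G^TG\le C$, which gives $G^TG\le H$. Also $[H,G]=-(1-r)R$.

In the spectral variable $E$, with Lebesgue measure, the basis vector $|x\rangle$ is a function bounded by $O(h(x)E^{1/4})$. So the kernel of $R$ is $O((EE')^{1/4})$. The kernel of $[H^s,G]H^{-s-1/2}$ is therefore at most a constant times
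$$E^{1/4}E'^{-1/4-s}\,\frac{E^s-E'^s}{E-E'}.$$
This is homogeneous of degree $-1$. By the Hilbert-type inequality [13], the operator norm is
$$\lesssim\int_0^\infty x^{-1/4}\,\frac{x^s-1}{x-1}\,dx,$$
which tends to $0$ with $s$. Choose $s$ so that the norm is at most $1/5$.

For $v=H^su$ we then have $\|H^sGu\|^2\le\|Gv\|^2+\frac12\|v\|_H^2$. Hence
$$\mathbb E\|H^sUu\|^2=\|Cv\|^2+\sigma\|H^sGu\|^2\le\mathbb E\|Uv\|^2+\tfrac\sigma2\|v\|_H^2,$$
and the first inequality gives (9). ∎

Lemma 1 shows that $\sigma\sum_{k\ge0}\mathbb E\|\mathcal U_ku\|_H^2\le\|u\|^2$ and that $\mathbb E\|H^s\mathcal U_ku\|^2$ is non-increasing. Average the latter over $k<n$ using $H^{2s}\le n^{-2s}(1+nH)$, and then sum (9). This gives
$$\sup_{k\ge n}\mathbb E\|H^s\mathcal U_ku\|^2+\sum_{k\ge n}\mathbb E\|H^{s+1/2}\mathcal U_ku\|^2\lesssim n^{-2s}\|u\|^2. \tag{10}$$

**[B-2] Retained bases for one length scale.** Fix $\ell\ge1$ and an integer $n\ge1$. Let $Q$ project on heights below $y=\ell+10\sqrt{n\ell}$.

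The entries of the free $\mathcal U_k$ are point probabilities of a sum of $k$ Bernoulli variables of variance $\sigma$, so they are $O((k+1)^{-1/2})$. Together with Hoeffding's inequality this gives, for $k\ge\lfloor n/2\rfloor$ and $x>y$,
$$\|\mathcal U_kQ\|_*^2\lesssim\ell,\qquad\|\mathbf 1_{[x,\infty)}\mathcal U_kQ\|_*^2\lesssim\ell\,e^{-(x-y)^2/2k}. \tag{11}$$

The next lemma uses piecewise polynomials on a geometric mesh, an idea taken from $hp$ finite elements [14].

**Lemma 2.** *There is a non-random orthogonal projector $\Pi$ of rank $O(\ell^2)$ such that*
$$\max_{n\le k\le8n}\|(1-\Pi)\mathcal U_kQ\|_*^2+\sum_{k=n}^{8n}\|H^{1/2}(1-\Pi)\mathcal U_kQ\|_*^2\lesssim e^{-\ell}. \tag{12}$$

*Proof.* Put $\Lambda=2\ell/s$ and $\omega=e^{\Lambda/2}/n$, and let $\Omega$ be the spectral projector on $H\le\omega$. With $c_1$ large, let
$$x_0=\lceil\max(c_1\Lambda,e^{-\Lambda}\sqrt n)\rceil,\qquad x_1=y+4\sqrt{n\Lambda}.$$
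There are $O(\Lambda)$ cells $I=[x,2x)$ with $x=2^ix_0<x_1$. Let $\mathcal P$ consist of the vectors that

- are polynomials of degree below $c_2\Lambda$ on each cell, and vanish beyond the last cell;
- are arbitrary on $[0,x_0)$ if $c_1\Lambda\ge e^{-\Lambda}\sqrt n$, and vanish there otherwise.

Let $\Pi$ project on $\Omega\mathcal P$. Its rank is $O(\ell^2)$, and $1-\Pi=(1-\Omega)+(\Omega-\Pi)$.

*High frequencies.* Apply (10) to the columns of $\mathcal U_{\lfloor n/2\rfloor}Q$. The contribution of $1-\Omega$ to (12) is $\lesssim\ell(n\omega)^{-2s}=\ell e^{-2\ell}$.

*One cell.* For a cell $I=[x,2x)$ we have $x\le28\sqrt{n\Lambda}$. So $T=\lfloor x^2/1600\Lambda\rfloor$ lies in $[1,n/2]$. Let $\mathcal U_T^0$ be the free product. The matrix $\mathcal U_T^0-\mathcal U_T$ is non-negative with row sums at most $1$. By Cauchy–Schwarz,
$$\mathbb E\|\mathbf 1_I(\mathcal U^0_T-\mathcal U_T)u\|^2\le\|u\|^2\sup_{\rm start}\operatorname{Prob}(\text{the free walk ends in }I\text{ and is killed on the way}).$$
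Such a walk either visits a height below $x/2$ and climbs back, or is killed above $x/2$. The probability is at most $e^{-x^2/8T}+Tr^{x/2}\lesssim e^{-\Lambda}$.

The Fourier multiplier of $\mathcal U_T^0$ has modulus $(1-\sigma E)^{T/2}$. Up to squared error $e^{-\Lambda}\|u\|^2$, the vector $\mathcal U_T^0u$ therefore contains only frequencies below some $\theta_0\lesssim\sqrt{\Lambda/T}$, and $x\theta_0\lesssim\Lambda$. The $D$-th derivative of such a function is at most $\theta_0^{D+1/2}\|u\|$. Its Taylor polynomial of degree $D-1$ has squared error at most $(x\theta_0)^{2D+1}\|u\|^2/D!^2$ on $I$. This is below $e^{-\Lambda}\|u\|^2$ for $D=\lfloor c_2\Lambda\rfloor$ with $c_2$ large.

Apply these estimates to the last $T$ factors of $\mathcal U_kQ$. By (11), each cell contributes a squared error $O(\ell e^{-\Lambda})$.

*The remaining heights.* By (11), the heights above $x_1$ contribute $O(\ell e^{-\Lambda})$. If $\mathcal P$ vanishes on $[0,x_0)$, we use
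$$\|\Omega\mathbf 1_{[0,x_0)}\|^2\le\sum_{x<x_0}h(x)^2\int_{E\le\omega}w\,d\theta\lesssim(x_0^2\omega)^{3/2}\lesssim e^{-\Lambda}.$$

Altogether $\|(\Omega-\Pi)\mathcal U_kQ\|_*^2\lesssim\ell^2e^{-\Lambda}$. Since $H\le\omega$ on the range of $\Omega$, the contribution to the sum in (12) is $\lesssim n\omega\ell^2e^{-\Lambda}\lesssim e^{-\ell}$. ∎

We now insert $\Pi$ at every bond. An energy argument of Galerkin type [15] shows that the error does not grow with the number of bonds.

**Lemma 3.** *For $n\le k\le8n$,*
$$\|(\Pi U_k\Pi\cdots\Pi U_{n+1}\Pi\,\mathcal U_n-\mathcal U_k)Q\|_*^2\lesssim e^{-\ell}.$$

*Proof.* Let $u_k$ and $\tilde u_k$ be corresponding columns of the exact and projected products. Put $v_k=\Pi u_k-\tilde u_k$ and $z_k=(1-\Pi)u_k$. Then $v_n=0$ and
$$v_{k+1}=\Pi[U_{k+1}v_k+(U_{k+1}-1)z_k].$$
In the cross term write $U=1+(U-1)$. Lemma 1 then gives, on averaging over $U_{k+1}$,
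$$\mathbb E\|v_{k+1}\|^2\le\|v_k\|^2-\sigma\|v_k\|_H^2+4\sigma\|v_k\|_H\|z_k\|_H+\sigma\|z_k\|_H^2\le\|v_k\|^2+5\sigma\|z_k\|_H^2.$$
Sum over $k$ and over the columns, and use (12). ∎

**[B-3] Joining the scales.** Split $M$ sites into consecutive blocks of lengths $n_j=2^j$ for $0\le j<J$, followed by one of length $n_J\in[2^J,3\cdot2^J)$.

Let $\mathcal U^{(j)}$ be the product over block $j$. Let $Q_j$ and $\Pi_j$ be the projectors of [B-2] for $n=2^j$, and let $y_j$ be the corresponding cutoff. For $j\ge1$, define $\tilde{\mathcal U}^{(j)}$ by inserting $\Pi_{j-1}$ at every bond of block $j$, including both ends. Put $\tilde{\mathcal U}^{(0)}=\mathcal U^{(0)}$.

As in the DMRG, we form a density matrix:
$$\rho_j=\mathbb E\,B_jB_j^T,\qquad B_j=Q_{j+1}\mathcal U^{(j)}Q_j .$$
Let $\Theta_j$ project on its eigenvectors with eigenvalue at least $e^{-\ell/2}$. Given an exponentially decaying vector $v$, define
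$$\tilde u_0=Q_0v,\qquad\tilde u_{j+1}=\Theta_j\tilde{\mathcal U}^{(j)}\tilde u_j .$$
The $\Theta_j$ are non-random and can be absorbed in neighbouring matrices. So $\tilde u=\tilde u_{J+1}$ is a matrix product of bond dimension $O(\ell^2)$.

**Proposition 4.** *Let $f=\mathbb E|\tilde u-\mathcal U_Mv|$, taken entrywise, and $\eta=e^{-c\ell}$. If $\eta\log2M$ is below a small constant, then*
$$\langle h,f\rangle+M^{3/4}\|f\|\lesssim\eta\log2M .$$

*Proof.* We have $\tilde u_{j+1}=(\mathcal U^{(j)}+Y_j)\tilde u_j$ with
$$Y_j=-(1-Q_{j+1})\mathcal U^{(j)}Q_j-(1-\Theta_j)B_j+\Theta_j(\tilde{\mathcal U}^{(j)}-\mathcal U^{(j)})\Theta_{j-1},$$
where the last term is absent for $j=0$. We bound the three terms in $\|\cdot\|_*^2$.

1. The first is $O(e^{-\ell})$ by (11).
2. The second equals the sum of the eigenvalues of $\rho_j$ below $e^{-\ell/2}$. By Lemma 2, $B_j$ is within squared distance $O(e^{-\ell})$ of an operator with range in a fixed space of dimension $O(\ell^2)$. So all but $O(\ell^2)$ eigenvalues sum to $O(e^{-\ell})$, and the term is $O(\ell^2e^{-\ell/2})$.
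3. For the third, use $\Theta_{j-1}\le e^{\ell/2}\rho_{j-1}$. The term is at most $e^{\ell/2}\|(\tilde{\mathcal U}^{(j)}-\mathcal U^{(j)})B_{j-1}\|_*^2$, which is $O(e^{-\ell/2})$ by Lemma 3 and (11).

Let $\Delta_j=\mathbb E|Y_j|$, taken entrywise. For $c$ small these bounds give
$$\|\Delta_j\|\lesssim\eta,\qquad\|\Delta_j^Th\|\lesssim\eta\,2^{3j/4}.$$
To see the second bound, note that the last two terms of $Y_j$ map into the range of $Q_{j+1}$, and that $\|Q_{j+1}h\|\lesssim\ell^{3/2}2^{3j/4}$. For the first term, Cauchy–Schwarz and Hoeffding give $\sum_{x'\ge y_{j+1}}h(x')C^{n_j}(x',x)\lesssim y_{j+1}e^{-\ell}$ for each $x<y_j$.

Let $f_j$ be the mean absolute error on entering block $j$, and let $g_j=C^{2^j-1}|v|$. By independence of the blocks,
$$f_{j+1}\le C^{n_j}f_j+\Delta_j(f_j+g_j).$$
Put $\mu_j=\langle h,f_j\rangle$ and $\nu_j=2^{3j/4}\|f_j\|$. From $Ch=h$ and (7),
$$\mu_{j+1}\le\mu_j+O(\eta)(\nu_j+1),\qquad\nu_{j+1}\lesssim\mu_j+\eta(\nu_j+1).$$
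Also $\mu_0,\nu_0\lesssim\eta$. By induction, $\mu_j,\nu_j\lesssim(j+1)\eta$ as long as this bound stays below $1$. ∎

### 3.3 A lower bound in the maximal current phase

An MPS of bond dimension $m$ has rank at most $m$ across every cut. This remains true after fixing or summing over some sites. We use the following test.

*Rank test.* Take $m+1$ functions $F_\mu$ of the sites left of a cut and $m+1$ functions $G_\nu$ of the sites right of it, all bounded by $B$. Suppose that under some distribution the matrix $(\mathbb EF_\mu G_\nu)$ has smallest singular value $\varsigma$. Then every function of rank at most $m$ is at $\ell^1$ distance at least $\varsigma/((m+1)B^2)$ from that distribution, because its own matrix is singular.

**[C-1] Removing the boundaries.** Let $K$ be a large even constant, chosen below, and put $k_j=K^j\lceil N^{1/6}\rceil$. Let $J\asymp\log N$ be maximal with $k_J\le N^{1/3}$. On the sites in $(k_0,k_J]$ define the probability distribution
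$$P_*(\tau)=\langle0|C^{k_0}X_{k_0+1}\cdots X_{k_J}|h\rangle .$$
We claim that the corresponding marginal of $P$ is within $O(N^{-1/24})$ of $P_*$. Sharper statements of this type for continuous time are in [10].

On the right, the spectral formula gives $(C^{N-k_J}V)(x)=\text{const}\cdot h(x)(1+O(x^2/N))$. Since heights change by at most $1$ per site, replacing this vector by $h$ costs $O(k_J^2/N)$.

On the left, let $u=C^{k_0}(W-\hat W(0)|0\rangle)$. Because $\hat W(\theta)-\hat W(0)=O(\theta^2)$, we have $\|u\|\lesssim k_0^{-7/4}$. Also $u(x)$ is exponentially small for $x>2k_0$. Hence $\langle h,|u|\rangle\lesssim k_0^{-1/4}$. Normalizing proves the claim.

Under $P_*$, the occupations are emitted by a hidden chain $x_n$ started at $0$, with transition weights $X_n(\tau)(x,y)h(y)/h(x)$. The function $f=(x+1)^3$ satisfies $Cf\le f+O(h)$, so $\mathbb E_*x_n^2\lesssim n$. Let $\mathcal F_j$ be generated by the occupations in $(k_0,k_j]$. For a suitable $c_3$, independent of $K$, the event
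$$\mathcal G_j=\{\mathbb E_*[x_{k_j}\mid\mathcal F_j]\le c_3\sqrt{k_j}\}$$
has probability at least $3/4$.

**[C-2] One scale.**

**Lemma 5.** *There is $c_4$ with the following property. Suppose $k_0\ge e^{c_4\sqrt m}$. On $\mathcal G_j$, the conditional law of the sites in $(k_j,k_{j+1}]$ given $\mathcal F_j$ is at $\ell^1$ distance at least $e^{-c_4\sqrt m}$ from every function of rank at most $m$ across the bond $(k,k+1)$, where $k=k_{j+1}/2$.*

*Proof.* Write $n=k_j$ and let $\mathbb E$ be the conditional expectation. Let $\varrho$ be the conditional law of $x_n$, and set $v_i=C^{i-n}(\varrho/h)$ and $u_i=v_i(0)$.

The transform of $\varrho/h$ has modulus at most $1$, and on $\mathcal G_j$ it is at least $1-c_3\theta\sqrt n$. Thus, for $K$ large and $k-3n\le i\le k$,
$$u_i\asymp n^{-3/2},\qquad|u_{i+1}-u_i|\lesssim n^{-5/2},$$
$$v_i(x)=h(x)[u_i+O(x^2n^{-5/2})],\qquad v_i\lesssim n^{-3/2}h .$$

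*A two-point function.* Inserting $\xi_i=\tau_i-\tau_{i+2}$ replaces three factors $C$ by
$$\tilde R=\sigma[A,C^2]=\sigma^2(1-r)(RC+CR).$$
This matrix is non-negative and nonzero, with exponentially decaying entries. For $i$ and $i'$ on opposite sides of $k$, within distance $2n$ of it and with $i'-i\ge4$, (7) gives
$$\mathbb E\,\xi_i\xi_{i'}=\langle v_{i-1}|\tilde RC^{i'-i-3}\tilde R|h\rangle=c_5u_{i-1}(i'-i)^{-3/2}\big[1+O(1/(i'-i))\big]. \tag{13}$$

*Test functions.* Put $d_\mu=e^{-\mu/\sqrt m}$ for $1\le\mu\le m+1$. Put $\zeta=ce^{-16\sqrt m}$ with $c$ small, and $L=\lceil\zeta n\rceil$. For $c_4$ large we have $\zeta n\ge1$. Define the probability weights
$$\chi_\mu(x)=L^{-2}\big(L-|x-\lfloor d_\mu n\rfloor|\big)_+$$
and the functions
$$F_\mu=\sum_x\chi_\mu(x)\frac{\xi_{k-x}}{u_{k-x-1}},\qquad G_\mu=n^{3/2}\sum_x\chi_\mu(x)\,\xi_{k+x}.$$
They depend on opposite sides of the cut. Since $d_\mu\ge e^{-2\sqrt m}$, (13) yields
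$$\mathbb EF_\mu G_\nu=c_5(d_\mu+d_\nu)^{-3/2}+O(\zeta e^{5\sqrt m}).$$

Singular values of Hankel- and Cauchy-type matrices are known to decay rapidly [16]. Here we need a bound from below. Multiplying $(d_\mu+d_\nu)^{-3/2}$ by $(d_\mu d_\nu)^{3/4}$ gives the Toeplitz matrix with entries $\psi((\mu-\nu)/\sqrt m)$, where $\psi(x)=(2\cosh\frac x2)^{-3/2}$. The Fourier transform of $\psi$ is
$$|\Gamma(\tfrac34+iy)|^2/\Gamma(\tfrac32)\gtrsim e^{-\pi|y|}.$$
By Poisson summation the Toeplitz symbol is $\gtrsim e^{-\pi^2\sqrt m}$. As $d_\mu\le1$, the matrix $((d_\mu+d_\nu)^{-3/2})$ has all eigenvalues $\gtrsim e^{-\pi^2\sqrt m}$. The error matrix has norm $O((m+1)\zeta e^{5\sqrt m})$, which is smaller. So $(\mathbb EF_\mu G_\nu)$ has smallest singular value $\gtrsim e^{-\pi^2\sqrt m}$.

*Making the test functions bounded.* Summation by parts writes each of them as $F=\sum_i\phi_i(\tau_i-t_i)$ with $\sum_i\phi_i^2\lesssim\zeta^{-3}$.

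On the sites from $k-2n$ to $k+2n+2$, the conditional law is dominated by that of the free walk, with initial weight $v=v_{k-2n-1}$ and final weight $h$. The free walk emits $\tau$ with law $\pi$. Cauchy–Schwarz therefore gives
$$\mathbb EF^4\lesssim\sum_xv(x)(x+1+\sqrt n)\,(\mathbb E_\pi F^8)^{1/2}\lesssim\zeta^{-6}.$$
In the last step we used $\langle v,h\rangle=1$ and $v\lesssim n^{-3/2}h$.

Clipping the functions at $\pm B$ changes each matrix entry by $O(\zeta^{-6}B^{-2})$. This is negligible for $B=e^{c_6\sqrt m}$ with $c_6$ large. The rank test completes the proof. ∎

**[C-3] Adding up the scales.**

**Proposition 6.** *If $1/N\le\varepsilon\le1/4$, then $\sqrt{m_N(\varepsilon)}\gtrsim\log(\varepsilon^{-1}\log N)$.*

*Proof.* Let $m=m_N(\varepsilon)$. We may assume that $N$ is large and that $k_0\ge e^{c_4\sqrt m}$, since otherwise the claim is immediate.

By [C-1], some MPS $\tilde P$ of bond dimension $m$ is within $\varepsilon'=\varepsilon+O(N^{-1/24})\le1/3$ of $P_*$. Consider the martingale $\mathcal M_j=\mathbb E_*[\tilde P/P_*\mid\mathcal F_j]$. It satisfies $\mathbb E_*|\mathcal M_j-1|\le\varepsilon'$. So with probability at least $1/4$, both $\mathcal G_j$ and $|\mathcal M_j-1|\le2\varepsilon'$ hold.

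Given $\mathcal F_j$, the product of $\mathcal M_{j+1}$ with the conditional law of the next window has rank at most $m$. On the event just described, $|\mathcal M_j|\ge1/3$, and Lemma 5 gives
$$\mathbb E_*\big[|\mathcal M_{j+1}-\mathcal M_j|\,\big|\,\mathcal F_j\big]\ge\tfrac13e^{-c_4\sqrt m}.$$

Let $\Phi_y$ be the even convex function that equals $x^2$ for $|x|\le y$ and continues linearly. For $|x|\le2\varepsilon'$,
$$\Phi_{3\varepsilon'}(x+z)-\Phi_{3\varepsilon'}(x)-\Phi_{3\varepsilon'}'(x)z\ge\Phi_{\varepsilon'}(z),$$
and the left side is non-negative for every $x$. Summing over $j$ and applying Jensen's inequality, we obtain
$$6\varepsilon'^2\ge\mathbb E_*\Phi_{3\varepsilon'}(\mathcal M_J-1)\ge\frac J4\min\Big(\frac19e^{-2c_4\sqrt m},\ \varepsilon'^2\Big).$$
For $J>24$ this forces $e^{-c_4\sqrt m}\lesssim\varepsilon'/\sqrt J$. Since $\varepsilon'\lesssim\varepsilon^{1/24}$, $J\asymp\log N$ and $m\ge1$, the claim follows. ∎

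### 3.4 The high density phase and the coexistence line

Now let $b>1$ and $a\le b$. Put $\lambda(z)=1-2\sigma+\sigma(z+z^{-1})$ and $\lambda=\lambda(b)$.

**[D-1] Meaning and size of $Z$.** The series in (6) may diverge, so we first separate finitely many modes, as in the shock-measure representations [3,17].

The recurrence for $S_x$ shows that $F(y)=\sum_xS_x(a,a')y^x$ satisfies
$$(1-ay)(1-a'y)F(y)=1+aa'ry^2F(ry).$$
So $F$ is meromorphic, with at most simple poles at $1/(ar^j)$ and $1/(a'r^j)$. Partial fractions give
$$\langle W|=\sum_{z\in\mathcal Z}w_z\langle z,0|+\langle W_0|,\qquad W_0\in\mathcal L=\Big\{u:\sum_x|u(x)|b^x<\infty\Big\}.$$
Here $\mathcal Z$ is the finite set of those $ar^j$ and $a'r^j$ whose modulus is at least $1/b$. Moreover,
$$\langle z,0|A^\dagger=z\langle z,0|,\qquad\langle z,0|A=\frac{\langle z,0|-\langle rz,0|}{z},\qquad\langle z,0|R=\langle rz,0|. \tag{14}$$

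We pair $\mathcal L$ with $V$ by the convergent sum, and we set $\langle z,0|V\rangle=1/(bz,b'z)_\infty$. This is finite by (2). By (14), the pairing respects (3). So (5) and (6) remain valid.

We pair with $h_b=|b,b^{-1}\rangle$ in the same way for $z\ne b$. This vector satisfies $Ch_b=\lambda h_b$.

Partial fractions also show that $V(x)/b^x=v_\infty+O(\vartheta^x)$ with $v_\infty>0$, and likewise for $h_b$. We may take $\max(r,1/b)<\vartheta<1$, so that $\lambda(\vartheta b)<\lambda$. Then $V-c_7h_b=O((\vartheta b)^x)$ for some $c_7>0$. It follows that $\lambda^{-k}C^kV\to c_7h_b$ in the norm $\sup_x|u(x)|b^{-x}$.

By (14),
$$\langle z,0|C=\lambda(z)\langle z,0|-\sigma z^{-1}\langle rz,0|,$$
and $|\lambda(z)|<\lambda$ for $z\in\mathcal Z\setminus\{b\}$. Induction on $|z|$ gives $\lambda^{-k}\langle z,0|C^k|V\rangle\to c_7\langle z,0|h_b\rangle$ for these $z$. There are now two cases.

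- If $a<b$, then $Z/\lambda^N\to c_7\langle W|h_b\rangle$. Insert $y^x$ in the series and continue meromorphically to $y=1$. This shows that $\langle W|h_b\rangle$ is still given by (4), and so it is nonzero.
- If $a=b$, the mode $z=b$ gives $Z/(N\lambda^N)\to-c_7w_b\sigma\langle rb,0|h_b\rangle/(b\lambda)$. This is nonzero, since $w_b=1/(a'/a)_\infty$.

Thus, for large $N$,
$$|Z|\asymp\lambda^N\quad(a<b),\qquad|Z|\asymp N\lambda^N\quad(a=b). \tag{15}$$

**[D-2] Truncation.** By (14), each amplitude is a sum over paths that move through $\mathcal Z$ and may then enter the heights. Divide every step by $\lambda$, and weight height $x$ by $b^x$.

The total absolute weight for staying at $z$ for one step is $(|(1-t)^2+\sigma z|+|t^2+\sigma/z|)/\lambda$. It is below $1$, except for $z=b$, where it equals $1$. So the total absolute weight entering the heights is $O(1)$ if $a<b$, and $O(N)$ if $a=b$.

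On the heights, the weights $X_n(\tau)(x,y)b^{y-x}/\lambda$ describe a walk with positive drift. It is killed with probability $O(r^x)$ at height $x$ and carries the final weight $V(x)/b^x$. Without killing it emits independent occupations with densities $(t_n^2+\sigma b)/\lambda$, and $\mathbb E\vartheta^{x_k}=\vartheta^{x_0}(\lambda(\vartheta b)/\lambda)^k$.

When a path first reaches a height $\ge\ell$, we send it to a single absorbing state. This state emits those independent occupations and has final weight $v_\infty$. By the last identity, the $\ell^1$ change is $O(\vartheta^\ell)$ per unit of entering weight. With (15), we obtain for large $N$ an MPS of bond dimension $\ell+O(1)$ and error $O(\vartheta^\ell)$.

**[D-3] Lower bound for $a<b$.** For even $n$, direct multiplication gives
$$\kappa^{-1}X_n(1)X_{n+1}(0)-\kappa X_n(0)X_{n+1}(1)=\sigma^2(\kappa-r/\kappa)R,$$
$$X_n(1)X_{n+1}(1)=\sigma^2D,\qquad X_n(0)X_{n+1}(0)=\sigma^2D^T,$$
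where $D=(\kappa+A)(\kappa^{-1}+A)$. Thus bounded functions of a pair of sites insert $R$, $D$ or $D^T$. By (5), a bounded function of site $1$ leaves $\langle W|$ unchanged.

Use site $1$ and the next $k+m$ pairs for $F_i$, and the following $k+m$ pairs for $G_j$. With $N'=N-1-4(k+m)$, we get functions bounded by $e^{O(k+m)}$ such that
$$\mathbb EF_iG_j=Z^{-1}\langle W|R^{k+m-i}D^i(D^T)^jR^{k+m-j}C^{N'}|V\rangle\qquad(0\le i,j\le m).$$
If $k$ and $N'$ exceed a constant, this equals
$$Z^{-1}\lambda^{N'}\big[v\,\langle0|D^i(D^T)^j|0\rangle+O(e^{O(m)}r^k)\big],\qquad v\asymp1,$$
where $v$ does not depend on $i$ or $j$.

For a polynomial $f$ of degree at most $m$, the norm $\|f(D^T)|0\rangle\|$ is comparable to the $L^2$ norm of $f((\kappa+z)(\kappa^{-1}+z))$ on $|z|=1$. This controls $f$ on a fixed disc, and hence controls its coefficients up to a factor $e^{O(m)}$. So the Gram matrix $\langle0|D^i(D^T)^j|0\rangle$ has smallest eigenvalue at least $e^{-O(m)}$.

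Take $k$ to be a large constant times $m$. By (15) and the rank test, either $m\gtrsim N$, or every MPS of bond dimension $m$ has error at least $e^{-O(m)}$.

## 4. Results

**Theorem.** *Assume (2), and let $N\ge4$ be even and $1/N\le\varepsilon\le1/4$.*

*(i) In the maximal current phase, including its boundary lines,*
$$m_N(\varepsilon)\asymp\Big[\log\frac{\log N}{\varepsilon}\Big]^2 .$$

*(ii) In the high and low density phases,*
$$m_N(\varepsilon)\asymp\log\frac1\varepsilon .$$

*The upper bounds hold for all $0<\varepsilon\le1/4$. The upper bound in (ii) also holds on the coexistence line.*

*Proof.* Bounded $N$ can be absorbed in the constants, since $m_N(\varepsilon)\le2^N$.

(i) The lower bound is Proposition 6. For the upper bound with $b<1$, apply Proposition 4 to both halves of the chain, starting from $W$ and from $V$. Call the two mean errors $f$ and $f'$. Take the inner product of the two approximate vectors and multiply by $\pi(\tau)/Z$. The result is an MPS of bond dimension $O(\ell^2)$.

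The two halves are independent under $\pi$. By (7) and (8), the $\ell^1$ error is at most
$$Z^{-1}\big(\|f\|\,\|C^{N/2}|V|\|+\|C^{N/2}|W|\|\,\|f'\|+\|f\|\,\|f'\|\big)\lesssim e^{-c\ell}\log N .$$
For $b=1$, apply Proposition 4 to the whole chain, starting from $W$. Since $V$ is bounded, the error is
$$\lesssim Z^{-1}\sum_xf(x)\lesssim N^{1/2}\big(N^{1/4}\|f\|+N^{-1/2}\langle h,f\rangle\big)\lesssim e^{-c\ell}\log N .$$
In both cases, take $\ell$ to be a large multiple of $\log(\varepsilon^{-1}\log N)$.

(ii) The upper bound is [D-2] with $\ell$ a large multiple of $\log(1/\varepsilon)$. The lower bound is [D-3]. The low density phase follows by symmetry. ∎

An $\ell^1$ error $\varepsilon$ controls the density profile and all multi-point functions simultaneously to within $\varepsilon$. The lower bounds allow arbitrary real matrices, so they apply to DMRG states, to the stochastic MPS of [7], and to hidden Markov models.

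The theorem covers both parameter sets computed in [5], where $p=0.75$ and $q=0.25$.

- In case (A), $(\alpha,\beta,\gamma,\delta)=(0.9,0.8,0.01,0.01)$, so (1) gives $a\approx0.02$ and $b\approx0.04$. Part (i) applies. No fixed number of retained bases reproduces the full distribution within error $1/4$ for all $N$, but order $(\log\log N)^2$ is enough.
- In case (B), $(\alpha,\beta,\gamma,\delta)=(0.5,0.5,0.4,0.9)$, so $a\approx1.55$ and $b\approx2.37$. Part (ii) applies. The optimal error decreases exponentially in $m$, uniformly in $N$.

## 5. Summary

We have determined the order of the bond dimension needed for the stationary distribution of the open ASEP. It is $[\log(\varepsilon^{-1}\log N)]^2$ in the maximal current phase and $\log(1/\varepsilon)$ in the high and low density phases. This proves the compressibility observed in [5,6], extends it from the density profile to the whole distribution, and shows that the rates cannot be improved.

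Several questions remain.

1. The theorem concerns the best MPS. It does not show that a particular DMRG iteration converges to it.
2. The constants are not optimized, and they are not claimed to be uniform near the phase boundaries. In particular, they do not predict the specific value $m=2$ found in [5].
3. On the coexistence line we have proved only the upper bound.
4. Our approximants use matrices of both signs. We do not know whether the same orders can be reached with non-negative matrices.

## References

1. B. Derrida, M. R. Evans, V. Hakim and V. Pasquier: J. Phys. A **26** (1993) 1493.
2. A. Honecker and I. Peschel: J. Stat. Phys. **88** (1997) 319; cond-mat/9606053.
3. F. H. L. Essler and V. Rittenberg: J. Phys. A **29** (1996) 3375; K. Mallick and S. Sandow: J. Phys. A **30** (1997) 4513.
4. S. R. White: Phys. Rev. Lett. **69** (1992) 2863.
5. Y. Hieida: J. Phys. Soc. Jpn. **67** (1998) 369.
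6. T. H. Johnson, S. R. Clark and D. Jaksch: Phys. Rev. E **82** (2010) 036702.
7. K. Temme and F. Verstraete: Phys. Rev. Lett. **104** (2010) 210502.
8. P. Gelß, S. Matera, R. Schneider and A. Uschmajew: arXiv:2607.06453.
9. E. Nestoridi and D. Schmid: Commun. Math. Phys. **405** (2024) 176.
10. D. Schmid and Z. Yang: *Sharp approximations for the stationary measures of the open ASEP I–III*, arXiv:2610.37639, 2610.37636, 2610.37620.
11. T. Sasamoto: J. Phys. A **32** (1999) 7109; R. A. Blythe, M. R. Evans, F. Colaiori and F. H. L. Essler: J. Phys. A **33** (2000) 2313; M. Uchiyama, T. Sasamoto and M. Wadati: J. Phys. A **37** (2004) 4985.
12. M. E. H. Ismail: *Classical and Quantum Orthogonal Polynomials in One Variable* (Cambridge, 2005), Chap. 13.
13. G. H. Hardy, J. E. Littlewood and G. Pólya: *Inequalities* (Cambridge, 1952), Theorem 319. A non-negative kernel $k$ on $(0,\infty)^2$, homogeneous of degree $-1$, has $L^2$ operator norm at most $\int_0^\infty k(x,1)x^{-1/2}dx$.
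14. W. Gui and I. Babuška: Numer. Math. **49** (1986) 577. For the use of such meshes in tensor rank bounds, see V. Kazeev and C. Schwab: Numer. Math. **138** (2018) 133.
15. V. Thomée: *Galerkin Finite Element Methods for Parabolic Problems* (Springer, 2006).
16. B. Beckermann and A. Townsend: SIAM J. Matrix Anal. Appl. **38** (2017) 1227.
17. K. Krebs, F. H. Jafarpour and G. M. Schütz: New J. Phys. **5** (2003) 145.
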